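\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\begin{center}
{\bf\LARGE Testing the Conformal Template\\[1ex]
with Antiproton--Nucleus Reactions}

\bigskip Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

The logarithmic corrections to the counting rules for hard nuclear
reactions are controlled by the lowest anomalous dimension of the
$3A$-quark operators of leading twist. This is usually identified with the
anomalous dimension of the operator of lowest conformal spin. I analyze the
one-loop evolution kernel at all conformal spins. For the transversely
polarized deuteron I prove that the identification is correct: the minimum
is exactly $2/3$, and a single operator attains it. For every nucleus with
$A\ge3$ I prove that it is wrong. The operators of lowest conformal spin
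have anomalous dimension at least $2A-10/3$, whereas the true minimum lies
between $-4.62A$ and $(A+2I+1)/3$, where $I$ is the isospin. For $^4$He the
value $8$ is replaced by one no larger than $4/3$. For six quarks of total
helicity zero, an operator with one derivative already lies below all
operators without derivatives. The exact value for the longitudinally
polarized deuteron remains open, but it is confined to $[1/5,1]$. The
results are applied to hidden color and to $\bar p d\to\pi^-p$ and
$\bar p\,{}^3{\rm He}\to pn$.

\section{Introduction}

Quantum chromodynamics describes a nucleus at short distances in the same
way as it describes a meson. The constituent counting rules fix the power
of the momentum transfer in a hard exclusive amplitude, and the evolution of
the distribution amplitudes fixes the accompanying logarithms~\cite{LB}.
Brodsky's program of antiproton experiments~\cite{Brodsky} extends this
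picture to nuclear targets. Its predictions include the $s^{-12}$ scaling of
$\bar p d\to\pi^-p$ and the evolution of the deuteron toward a state with
80\% hidden color.

{\it The Conformal Template:} Conformal symmetry supplies the polynomials in
which a distribution amplitude is expanded. The lowest term for $N$ quarks
is $x_1x_2\cdots x_N$, and this is customarily taken as the asymptotic
form~\cite{BJL,BR}. The symmetry does not, however, order the anomalous
dimensions. In a meson or a baryon every pair of quarks is in an attractive
color state, and derivatives can only raise the anomalous dimension. A
nucleus also contains color-sextet pairs, whose contribution decreases
without bound as their conformal spin grows.

{\it The Deuteron:} Brodsky, Ji, and Lepage~\cite{BJL} introduced six-quark
evolution. In the normalization used below, Ji and Brodsky~\cite{JB}
obtained leading anomalous dimensions $1$ and $7/6$ for helicities $0$ and
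$\pm1$. Krivenko-Emetov and Myroshnykova~\cite{KM} have recently
diagonalized the isoscalar operators without derivatives and found $1$ and
$2/3$. Local six- and nine-quark operators were also studied by Aoki, Balog,
and Weisz~\cite{ABW}. A calculation with a bounded number of derivatives
gives only an upper bound on the leading anomalous dimension. I know of no
earlier lower bound valid at all conformal spins for any $A\ge2$.

{\it Methods:} The starting point is to write part of the kernel as a sum of
squares of color charge densities. The same structure is known in the
$SU(1,1)$ sectors of ${\cal N}=4$ Yang--Mills theory~\cite{BHW}. For heavier
nuclei I use the idea that anomalous dimensions of operators with fewer
fields reappear as limit points at large spin, which Derkachov and Manashov
established in $\phi^4$ theory~\cite{DM}.

\section{Four Results for Hard Nuclear Reactions}

I work at one loop with massless $u$ and $d$ quarks. An operator with
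anomalous dimension $\gamma$ scales as $\alpha_s^{\gamma/\beta_0}$, where
$\beta_0=11-\frac23n_f$. The pion has $\gamma=0$ and the nucleon has
$\gamma=2/3$. Let $\gamma_*$ denote the infimum of $\gamma$ over all
leading-twist operators, with any number of derivatives, having given baryon
number $A$, isospin $I$, and helicity $\lambda$.

\begin{enumerate}
\item {\it The Transverse Deuteron.} Every six-quark operator with
$\lambda=\pm1$ has $\gamma\ge2/3$. Up to total derivatives, equality holds
for exactly one operator of each helicity, and this operator is an isoscalar
without derivatives.

\item {\it Helicity Zero.} Every six-quark operator with $\lambda=0$ has
$\gamma\ge1/5$. The smallest value without derivatives is $1$, but there is
a conformal operator with one derivative and
\begin{equation}
\gamma=\frac{31-5\sqrt{17}}{12}=0.865\ldots
\label{eq:level1}
\end{equation}

\item {\it Failure of the Template for $A\ge3$.} For all $I\le A/2$ and
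$|\lambda|\le A/2$,
\begin{equation}
\gamma_*\le\frac{A+2I+\epsilon}{3}\le\frac{2A}{3},
\label{eq:upper}
\end{equation}
where $\epsilon=1$ if $I=0$ and $A/2-\lambda$ is odd, and $\epsilon=0$
otherwise. For $\lambda=0$ this holds for both reflection parities. In
contrast, the operators of lowest conformal spin with given $A$, charge, and
$\lambda$ all satisfy
\begin{equation}
\gamma\ge 2A-\frac{10}{3}>\frac{2A}{3}.
\label{eq:template}
\end{equation}

\item {\it Stability.} Every leading-twist operator satisfies
$\gamma\ge-(6-2\ln2)A$.
\end{enumerate}

Sections 3--8 prove these statements, and Section 9 applies them.

\section{The Evolution of $3A$ Quarks on the Light Front}

The leading-twist operators are color-singlet products of $N=3A$ good quark
fields at points $z_i$ on a light ray. Additional partons would raise the
twist, so this set is closed under renormalization. At one loop it evolves
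with a sum of two-quark kernels~\cite{BFLK,BDKM}. The anomalous dimensions
are the eigenvalues of
\begin{equation}
H=2A+\sum_{i<j}w_{ij}\,(h_{ij}-\delta_{ij}e_{ij}),\qquad
w_{ij}=-2\,T_i\cdot T_j=\tfrac13-P^c_{ij}.
\label{eq:H}
\end{equation}
Here $P^c_{ij}$ exchanges colors, and $\delta_{ij}$ is $1$ for opposite
helicities and $0$ for equal ones. With $\bar\alpha=1-\alpha$ and
$z_{12}^\alpha=\bar\alpha z_1+\alpha z_2$,
\begin{align}
h_{12}F&=\int_0^1\frac{\bar\alpha\,d\alpha}{\alpha}
\big[2F(z_1,z_2)-F(z_{12}^\alpha,z_2)-F(z_1,z_{21}^\alpha)\big],\\
e_{12}F&=\int_0^1d\alpha\int_0^{\bar\alpha}d\beta\;
F(z_{12}^\alpha,z_{21}^\beta).
\end{align}
The operator $H$ acts on polynomials in the $z_i$ carrying color, flavor,
and helicity indices. These states are color singlets and are totally
antisymmetric. Since $H$ conserves the helicity of each quark, I may assign
fixed helicities to the labels $i$ and antisymmetrize within the $\up$ and
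$\dn$ groups.

Each quark carries the $SL(2)$ representation of conformal spin one, in
which the monomials are orthogonal and $\|z^n\|^2=1/(n+1)$. The kernels are
Hermitian and commute with $SL(2)$. A translation-invariant homogeneous
polynomial of degree $n$ generates a multiplet of conformal spin $N+n$. I
call $n$ its {\it level}. Level zero corresponds to the distribution
amplitude $x_1\cdots x_N$.

On the two-quark multiplet generated by $(z_1-z_2)^m$ the eigenvalues are
\begin{equation}
h_m=2\sum_{k=2}^{m+1}\frac1k,\qquad e_m=\frac1{(m+1)(m+2)} .
\end{equation}
It is convenient to define $u_{ij}=\frac12-e_{ij}$, whose eigenvalues
$u_m=0,\frac13,\frac5{12},\ldots$ increase to $\frac12$. In a color singlet
$\sum\delta_{ij}w_{ij}=2C_\up$, where $C_\up$ is the quadratic color Casimir
of the $\up$ group. Hence
\begin{equation}
H=2A+H_C-\sum_{\rm opp}w_{ij}e_{ij}
 =2A-C_\up+H_C+\sum_{\rm opp}w_{ij}u_{ij},
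\label{eq:split}
\end{equation}
where $H_C=\sum_{i<j}w_{ij}h_{ij}$ and the other sums run over pairs of
opposite helicity. At level zero $\gamma=2A-C_\up$. This reproduces the
nucleon value $2/3$ and the six-quark values of Ref.~\cite{KM}.

\section{Color Neutrality and Positivity}

Let $S$ be the adjoint of multiplication by $z$. The coherent states
$K_\zeta(z)=(1-\zeta z)^{-2}$, $|\zeta|<1$, satisfy
$SK_\zeta=\zeta K_\zeta$, and their Taylor coefficients span the
polynomials. The elementary integral
\[
\int_0^1\frac{\bar\alpha\,d\alpha}{\alpha}
\left[1-\frac1{(1+\alpha x)^2}\right]=\ln(1+x)
\]
shows that $h_{12}$ multiplies $K_{\zeta_1}(z_1)K_{\zeta_2}(z_2)$ by
\[
\ln\frac{(1-\zeta_1z_2)(1-\zeta_2z_1)}{(1-\zeta_1z_1)(1-\zeta_2z_2)}
=\sum_{l\ge1}\frac{(z_1^l-z_2^l)(\zeta_1^l-\zeta_2^l)}{l}.
\]
Therefore
\begin{equation}
h_{12}=\sum_{l\ge1}\frac1l\,(S_1^l-S_2^l)^\dagger(S_1^l-S_2^l).
\label{eq:h}
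\end{equation}
Insert this in $H_C=-\sum_{i,j}T_i\cdot T_j\,h_{ij}$, with $h_{ii}=0$. The
terms containing the coordinates of only one quark are multiplied by the
total color charge and vanish. What remains is
\begin{equation}
H_C=2\sum_{l\ge1}\frac1l\,q_l^{a\dagger}q_l^a\ \ge\ 0,\qquad
q_l^a=\sum_iT_i^aS_i^l .
\label{eq:sos}
\end{equation}
Thus the unbounded sextet terms are always compensated. All other terms in
Eq.~(\ref{eq:split}) are bounded.

\section{The Transversely Polarized Deuteron}

The five color singlets of six quarks carry the representation $[2,2,2]$ of
the permutation group. Up to the sign of the permutation, this is the
representation carried by six auxiliary spins $\frac12$ with total spin
zero. In that language $w_{ij}=\frac43$ when spins $i$ and $j$ form a
triplet, and $w_{ij}=-\frac23$ when they form a singlet. Three quarks form a
color singlet when their auxiliary spins add to $\frac32$. In Sections 5
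and~6 the word spin refers to these auxiliary spins.

Let quarks $1,\dots,4$ be $\up$ and quarks $5,6$ be $\dn$. Let $\cA$ project
on the triplet of the pair $(56)$, which is the color antitriplet. Then
$C_\up=\frac{10}3-2\cA$, and
\begin{equation}
H=\tfrac23+2\cA+H_C+\sum_{i=1}^4R_i,\qquad
R_i=w_{i5}u_{i5}+w_{i6}u_{i6}.
\label{eq:H1}
\end{equation}
Let $D_i$ project on states in which $(56)$ is a triplet and $(i56)$ has
spin $\frac12$. Explicitly,
$D_i=\cA\,[\frac13-\frac23\,\vec s_i\cdot(\vec s_5+\vec s_6)]$. Since the
total spin vanishes,
\begin{equation}
\sum_{i=1}^4D_i=\tfrac83\,\cA .
\label{eq:sumD}
\end{equation}
The key step is the three-quark inequality
\begin{equation}
R_i\ge-\tfrac{32}{45}\,D_i .
\label{eq:three}
\end{equation}
By $SL(2)$ invariance it suffices to prove it on the translation-invariant
polynomials of degree $m$ in $(z_i,z_5,z_6)$. For $m=0$ we have $R_i=0$, so
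take $m\ge1$.

{\it The Orbital Factor:} This space contains the pair levels $0,1,\dots,m$
once each. Thus $u_{ij}$, for $j=5,6$, annihilates a single unit vector
$v_j$. With $\Pi_j=|v_j\rangle\langle v_j|$ and $p_j=1-\Pi_j$,
\begin{equation}
\tfrac13\,p_j\le u_{ij}\le u_m\,p_j .
\label{eq:up}
\end{equation}
The projector on pair level zero is
\[
F(z_1,z_2)\ \mapsto\ 6\int_0^1dt\;t(1-t)\,F(z_{12}^t,z_{12}^t).
\]
Indeed, this map fixes $K_\zeta(z_1)K_\zeta(z_2)$ by Feynman's parameter
formula, and it annihilates the higher multiplets because they are divisible
by $z_1-z_2$. On our space it gives $\Pi_5F=F(1,1,0)\,V_5$, where
\[
V_5(z_i,z_5,z_6)=6\int_0^1dt\;t(1-t)\,[tz_i+(1-t)z_5-z_6]^m ,
\]
and similarly for $\Pi_6$. Hence
${\rm tr}\,\Pi_5\Pi_6=V_5(1,0,1)^2$, and
\begin{equation}
c_m\equiv|\langle v_5|v_6\rangle|=\frac6{(m+2)(m+3)} .
\end{equation}

{\it The Color Factor:} If $(i56)$ has spin $\frac32$, then
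$w_{i5}=w_{i6}=\frac43$ and $R_i\ge0$. If it has spin $\frac12$, use the
basis in which $(56)$ is a singlet or a triplet, so that
$D_i={\rm diag}(0,1)$. Apply the lower bound in Eq.~(\ref{eq:up}) where
$w_{ij}$ is positive and the upper bound where it is negative. This gives
$w_{ij}u_{ij}\ge W_jp_j$, where $W_j$ equals $a=\frac49$ on the $(ij)$
triplet and $-b=-\frac23u_m$ on the $(ij)$ singlet. Recoupling the three
spins,
\begin{equation}
W_{5,6}=\frac14\begin{pmatrix}3a-b&\pm\sqrt3\,(a+b)\\
\pm\sqrt3\,(a+b)&a-3b\end{pmatrix}.
\end{equation}
Since $\det W_j=-ab$ and $b<\frac13$, we have
\[
W_j\ge-\kappa_mD_i,\qquad \kappa_m=\frac{4ab}{3a-b}.
\]

{\it Combining the Factors:} The span of $v_5,v_6$ and its orthogonal
complement are invariant under both $p_j$. On the complement $p_5=p_6=1$,
and $W_5+W_6\ge-\frac5{18}D_i$. On the span, $p_5+p_6$ has eigenvalues
$1\pm c_m$, so that
$W_5p_5+W_6p_6\ge-\kappa_m(1+c_m)D_i$. The numbers are
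\begin{center}
\begin{tabular}{c|ccc}
 & $\kappa_m$ & $c_m$ & $\kappa_m(1+c_m)$\\ \hline
$m=1$ & $16/45$ & $1/2$ & $8/15$\\
$m=2$ & $80/171$ & $3/10$ & $104/171$\\
$m\ge3$ & $<16/27$ & $\le1/5$ & $<32/45$
\end{tabular}
\end{center}
This proves Eq.~(\ref{eq:three}). Equations (\ref{eq:sos}), (\ref{eq:H1}),
and (\ref{eq:sumD}) now give, at every level,
\begin{equation}
H\ \ge\ \frac23+\left(2-\frac{32}{45}\cdot\frac83\right)\cA
\ =\ \frac23+\frac{14}{135}\,\cA .
\label{eq:main}
\end{equation}

{\it Uniqueness:} Suppose $H\psi=\frac23\psi$, with $\psi$ homogeneous. Then
$\cA\psi=0$ by Eq.~(\ref{eq:main}). Between $(56)$ singlets
$w_{i5}=w_{i6}=\frac56$, so Eq.~(\ref{eq:H1}) requires
\[
\langle H_C\rangle+\tfrac56\sum_{\rm opp}\langle u_{ij}\rangle=0 .
\]
Hence $u_{ij}\psi=0$, and so $h_{ij}\psi=0$, for every pair of opposite
helicity. By Eq.~(\ref{eq:h}) the vectors $S_i\psi$ are then all equal, so
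$\psi$ has the same scalar product with every monomial of its degree. This
determines its dependence on the $z_i$, which must be that of a descendant
of level zero.

The $\dn$ pair is a color sextet and the $\up$ group has color symmetry
$[2,2]$. The Pauli principle therefore makes each group an isoscalar and
leaves exactly one state. It corresponds to the operator
\begin{equation}
{\cal O}=\epsilon_{ace}\,\epsilon_{bdf}\;
\Sigma_\up^{ab}\,\Sigma_\up^{cd}\,\Sigma_\dn^{ef},\qquad
\Sigma^{ab}=u^ad^b+u^bd^a ,
\label{eq:op}
\end{equation}
which has $\gamma=4-\frac{10}3=\frac23$. Parity gives the case $\lambda=-1$.
This completes the proof of Result~1.

\section{Six Quarks with Helicity Zero}

Let quarks $1,2,3$ be $\up$ and quarks $4,5,6$ be $\dn$. The color space
consists of a singlet--singlet state $\Omega$ and four octet--octet states.
I label the latter $ss,st,ts,tt$ according to the spins of $(12)$ and
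$(45)$. At level zero the octet--octet states have $\gamma=1$, and $\Omega$
has $\gamma=4$.

The matrix $w_{36}$ equals $-\frac23$ on $ss$ and $\frac43$ on $st$ and
$ts$. On the span of $tt$ and $\Omega$ it has eigenvalues $\frac43$ and
$-\frac23$, and its expectation value in $\Omega$ vanishes. With a suitable
phase it is therefore
\begin{equation}
w_{36}\big|_{tt,\Omega}=\frac13\begin{pmatrix}2&2\sqrt2\\2\sqrt2&0\end{pmatrix}.
\label{eq:w36}
\end{equation}

{\it A Lower Bound:} I majorize each term by a constant color matrix, a
device familiar from the matrix-cube problem~\cite{BTN}. Define $Y_{36}$ to
be $0$ on $ss$, $\frac23$ on $st$ and $ts$, and
\[
Y_{36}\big|_{tt,\Omega}=\frac1{45}
\begin{pmatrix}16&12\sqrt2\\12\sqrt2&19\end{pmatrix}.
\]
Both $Y_{36}$ and $Y_{36}-\frac12w_{36}$ are positive semidefinite.
Consequently
\[
Y_{36}-w_{36}e_{36}=(Y_{36}-\tfrac12w_{36})\,2e_{36}+Y_{36}\,(1-2e_{36})\ge0 .
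\]
Define the other eight $Y_{ij}$ by permuting within each helicity group. By
Schur's lemma their sum is constant on the octet--octet block and on
$\Omega$. The two constants are $\frac94(\frac43+\frac{16}{45})$ and
$9\cdot\frac{19}{45}$, both equal to $\frac{19}5$.
Equations~(\ref{eq:split}) and (\ref{eq:sos}) then give
$H\ge4-\frac{19}5=\frac15$.

{\it An Operator with One Derivative:} On a linear polynomial
$\sum_iz_i\chi_i$, Eq.~(\ref{eq:split}) acts as
\begin{equation}
\chi_i\mapsto(4-C_\up)\chi_i+\sum_{j\ne i}
\left(\tfrac12+\tfrac16\delta_{ij}\right)w_{ij}(\chi_i-\chi_j).
\label{eq:lin}
\end{equation}
On the octet--octet block, let $\pi_i$ project on the triplet of the two
other quarks having the same helicity as $i$. Within each group the $\pi_i$
are projectors on three directions at $120^\circ$ in a plane. Thus
\[
\pi_1+\pi_2+\pi_3=\tfrac32,\qquad
\pi_1\pi_2+\pi_2\pi_1=\tfrac34-\pi_3,\qquad
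w_{12}=2\pi_3-\tfrac23 .
\]
These relations and the values of $w_{36}$ above give, on that block,
\begin{gather*}
w_{13}(\pi_3-\pi_1)+w_{23}(\pi_3-\pi_2)=\pi_3-\tfrac12,\\
\sum_{j=4}^6w_{3j}=1+2\pi_3,\qquad
\sum_{j=4}^6w_{3j}\pi_j=2-\pi_3 .
\end{gather*}
The last two sums have no component along $\Omega$, because they commute
with permutations of the $\dn$ quarks.

Let $\chi$ be an antisymmetric octet--octet state of level zero, and set
\begin{equation}
\psi=\Big[\sum_{i=1}^3z_i(x+y\pi_i)-\sum_{j=4}^6z_j(x+y\pi_j)\Big]\chi .
\label{eq:psi1}
\end{equation}
This state is translation invariant and obeys the Pauli principle.
Equation~(\ref{eq:lin}) maps it to a state of the same form, with
\[
\begin{pmatrix}x\\y\end{pmatrix}\mapsto
\begin{pmatrix}7/3&13/12\\8/3&17/6\end{pmatrix}
\begin{pmatrix}x\\y\end{pmatrix}.
\]
The eigenvalues are $(31\pm5\sqrt{17})/12$, which completes the proof of
Result~2.

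A reflection in a plane containing the light ray interchanges the two
helicity groups. The bracket in Eq.~(\ref{eq:psi1}) is odd under this
interchange, so the isoscalar $\psi$ has reflection parity opposite to that
of the deuteron. For the longitudinally polarized deuteron, with exact
isospin, I can therefore conclude only that $\frac15\le\gamma_*\le1$. Any
proof that $\gamma_*=1$ must make use of isospin and parity.

\section{Clustering in Heavier Nuclei}

{\it Separated Clusters:} Divide the quarks into clusters $c$, each in an
antisymmetric color-singlet eigenstate of level zero with eigenvalue
$\gamma_c$. Put all quarks of cluster $c$ in the normalized coherent state
$k_{\zeta_c}=(1-|\zeta_c|^2)K_{\zeta_c}$. Take $\zeta_c=r\omega_c$ with
distinct phases $\omega_c$, and let $r\to1$. Call the product state
$\Phi_r$.

On each cluster $q_l^a$ acts as $\zeta_c^l$ times the color charge of the
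cluster. Hence $H_C\Phi_r=0$ exactly. Within a cluster $e_{ij}=\frac12$. For
quarks in different clusters, move one of the two points to the origin by an
$SL(2)$ transformation. The coefficient of $z_2^n$ in $e_{12}z_2^n$ is
$1/(n+2)$, so
\[
\langle e_{ij}\rangle=(1-|\zeta|^2)^2\sum_{n\ge0}\frac{n+1}{n+2}|\zeta|^{2n}
\le1-|\zeta|^2=|\langle k_0|k_\zeta\rangle| .
\]
The overlap is $SL(2)$ invariant and tends to zero as $r\to1$. Since
$0\le e_{ij}\le\frac12$, it follows that $\|e_{ij}\Phi_r\|\to0$, and thus
\begin{equation}
\|(H-\Gamma)\Phi_r\|\to0,\qquad \Gamma=\sum_c\gamma_c .
\label{eq:weyl}
\end{equation}
On multiplets of level at most $n$ one has $e_{ij}\ge e_n>0$. The projection
of $\Phi_r$ on these multiplets therefore also tends to zero.

Antisymmetrization commutes with $H$ and with this projection. Permutations
that move a quark between clusters have vanishing overlap, so the norm of
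the antisymmetrized state has a nonzero limit. Hence $H$ has eigenvalues
arbitrarily close to $\Gamma$ at arbitrarily high levels.

Now choose $2I$ nucleon clusters of equal charge and $(A-2I)/2$ copies of
the operator (\ref{eq:op}) or its mirror image. Every cluster has
$\gamma_c=\frac23$, so $\Gamma=(A+2I)/3$, and the total isospin is $I$. For
$I>0$ the available helicities cover all $|\lambda|\le A/2$. For $I=0$ they
cover those with $A/2-\lambda$ even. The remaining values are reached by
replacing one six-quark cluster by the isoscalar with $\lambda=0$ and
$\gamma=1$.

For $A\ge3$ at least one cluster has nonzero helicity. The state and its
mirror image are then asymptotically orthogonal, so both reflection parities
occur when $\lambda=0$. This proves Eq.~(\ref{eq:upper}).

{\it The Lowest Conformal Spin:} The kernel conserves the numbers of each of
the four species $u_\up,d_\up,u_\dn,d_\dn$. For given numbers, the degree is
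smallest when each species fills the shells $1,z,z^2,\dots$ in order, with
three colors per shell. Each species is then in the color representation
$1$, $3$, or $\bar3$. The product has zero triality and so contains a
singlet. The operators of lowest conformal spin are therefore singlets made
of such Fermi seas.

Between these states only the diagonal orbital elements of $e_{ij}$
contribute, and the closed shells drop out because they carry no color. Thus
$-\sum_{\rm opp}w_{ij}e_{ij}$ reduces to
\[
\sum_{f,f'=u,d}g_{ff'}\;T_{f\up}\cdot T_{f'\dn},\qquad 0\le g_{ff'}\le1 ,
\]
where $T_{f\up}$ and $T_{f'\dn}$ are the color charges of the species. For
fixed $f'$ the sum is a convex combination of operators
$T_R\cdot T_{f'\dn}$, where $R$ contains none, one, or both of the $\up$
species. The representations in $R$ are at most $6$, $\bar6$, or $8$. The
smallest eigenvalue of such a product is $-\frac53$, reached in
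$\bar6\otimes3\to\bar3$ and its conjugate. Adding the two values of $f'$ and
using $H_C\ge0$ gives Eq.~(\ref{eq:template}). This completes the proof of
Result~3.

For the lightest nuclei the lowest level is zero, and $\gamma=2A-C_\up$
gives
\begin{center}
\begin{tabular}{l|cc}
 & lowest conformal spin & all conformal spins\\ \hline
$d$, $\lambda=\pm1$ & $2/3$ & $\gamma_*=2/3$\\
$^3$H, $^3$He & $14/3$ & $\gamma_*\le4/3$\\
$^4$He & $8$ & $\gamma_*\le4/3$
\end{tabular}
\end{center}
The distribution amplitudes of $^3$H, $^3$He, and $^4$He can thus approach
$x_1\cdots x_N$ only if infinitely many matrix elements vanish, although the
quantum numbers of these nuclei allow them.

\section{The Pauli Principle and Stability}

For distinguishable quarks $C_\up$ could grow as $A^2$, and $\gamma_*$ could
fall as $-A^2$. The Pauli principle prevents this.

Use the orthonormal states $|a\rangle=\sqrt a\,z^{a-1}$, $a\ge1$. The
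operator $e_{12}$ is the inverse of $-\partial_1\partial_2(z_1-z_2)^2$. On
the states $|a,b\rangle$ with fixed $a+b$, the latter equals
$\sqrt{ab}\;\Delta\,\sqrt{ab}$, where $\Delta$ is the tridiagonal matrix
$(-1,2,-1)$. Inverting $\Delta$ gives, for $k\ge0$,
\begin{align}
\langle a,b+k|\,e\,|a+k,b\rangle&=
\frac1{a+b+k}\sqrt{\frac{ab}{(a+k)(b+k)}},\\
\langle a,b+k|\,P^ze\,|a+k,b\rangle&=
\frac1{a+b+k}\sqrt{\frac{a_<(a_<+k)}{a_>(a_>+k)}} .
\end{align}
Here $P^z$ exchanges coordinates, and $a_<$ and $a_>$ are the smaller and
larger of $a$ and $b$. For each $k$ both expressions are positive
semidefinite matrices $G^k_{ab}$. Indeed, each is the entrywise product of a
Cauchy matrix with a matrix of rank one or of the form $\min/\max$.

Let $K$ stand for $e$ or $P^ze$. Let $X^\alpha$ be Hermitian color or flavor
matrices with $\sum_\alpha X^\alpha X^\alpha=C$, and define
$B^\alpha_a=\sum_iX_i^\alpha\,(|a\rangle\langle a+k|)_i$ for any group of
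$M$ quarks. Each operator
$\sum G^k_{ab}B_b^{\alpha\dagger}B^\alpha_a$ is nonnegative. Add them with
weight one for $k=0$ and two for $k\ge1$, and separate the terms with $i=j$.
The result is
\begin{equation}
\sum_{i\ne j}X_i\cdot X_j\,K_{ij}\ge-MC\eta,\qquad
\eta=\sup_c\Big(G^0_{cc}+2\sum_{b=1}^{c-1}G^{c-b}_{bb}\Big).
\label{eq:pos}
\end{equation}
For $K=e$ the bracket is twice a trapezoidal sum for the concave function
$x/(1+x)$ on $[0,1]$, so $\eta\le2(1-\ln2)$. For $K=P^ze$ it is at most
$2\sum_{b=1}^c1/(b+c)$, so $\eta\le2\ln2$.

First apply Eq.~(\ref{eq:pos}) to all $N$ quarks with $X=T$ and $K=e$:
\[
-\sum_{\rm opp}w_{ij}e_{ij}\ \ge\ -\tfrac83(1-\ln2)N+\sum_{\rm same}w_{ij}e_{ij}.
\]
For equal helicities the Pauli principle gives
$w_{ij}=\frac13+P^f_{ij}P^z_{ij}$, where $P^f$ exchanges flavors. We have
$P^f_{ij}=X_i\cdot X_j$ with $X=(1,\vec\tau)/\sqrt2$ and $C=2$. Applying
Eq.~(\ref{eq:pos}) to each helicity group with $K=P^ze$ gives
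$\sum_{\rm same}w_{ij}e_{ij}\ge-2N\ln2$. With $N=3A$ and $H_C\ge0$,
Eq.~(\ref{eq:split}) yields $H\ge-(6-2\ln2)A$, which is Result~4.

\section{Hidden Color and Antiproton Annihilation}

{\it The Asymptotic Deuteron:} Suppose the $\lambda=\pm1$ distribution
amplitude has finite conformal norm at some scale, and that the deuteron
matrix element of (\ref{eq:op}) is nonzero. By Result~1 and dominated
convergence, the normalized amplitude evolves to $x_1\cdots x_6$ times the
color--flavor state (\ref{eq:op}).

In this state the auxiliary spins of $(1234)$ and $(56)$ vanish separately.
An $\up\up\up$ or $\up\dn\dn$ triple is therefore never a color singlet. An
$\up\up\dn$ triple is a singlet with probability
$\frac12\cdot\frac23=\frac13$, the first factor being the probability that
its $\up\up$ pair is a triplet. Twelve of the twenty triples are of this
type, so the 80\% hidden color of Refs.~\cite{BJL,Brodsky} is recovered as
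an average over helicities.

The state is also invariant under separate isospin rotations of the $\up$
and $\dn$ quarks. A color-singlet $\up\up\dn$ triple belongs to the
irreducible representation $(1,\frac12)$ of these rotations, and so is
spread uniformly over its six flavor states. Two of them are nucleons and
four are $\Delta$'s. The asymptotic weights are thus
\begin{equation}
NN:\Delta\Delta:\text{hidden color}=\tfrac1{15}:\tfrac2{15}:\tfrac45 ,
\end{equation}
instead of the $SU(6)$ weights $\frac19:\frac4{45}:\frac45$~\cite{Harvey}.

{\it Fixed-Angle Annihilation:} Passing from anomalous dimensions to cross
sections requires three further assumptions. The reaction must obey
leading-twist factorization, its conformal expansion must converge
absolutely, and the relevant coefficients must not vanish accidentally. I
assume these here, as in earlier work.

The amplitude for $\bar pd\to\pi^-p$ contains six hard gluons. For a
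deuteron of helicity $\pm1$, the leading anomalous dimensions of the four
hadrons add to $\frac23+\frac23+\frac23+0=2$. Hence
\begin{equation}
s^{12}\,\frac{d\sigma}{dt}(\bar p\,d_{\pm1}\to\pi^-p)\ \to\
f(\theta_{\rm cm})\,[\alpha_s(s)]^{12+4/\beta_0},
\end{equation}
and no higher conformal wave can compete with this term.

For $\bar p\,{}^3{\rm He}\to pn$, the power of $\alpha_s$ in
$s^{16}d\sigma/dt$ is $16+2(\gamma_*+2)/\beta_0$. The lowest conformal wave
would give $16+40/(3\beta_0)$, while the leading power is at most
$16+20/(3\beta_0)$. Likewise the power of $\alpha_s$ in the $^4$He form
factor is at most $11+8/(3\beta_0)$, not $11+16/\beta_0$. For large $A$ and
small isospin, the anomalous part of the exponent in a form factor is at
most about one sixth of the template value. These statements are asymptotic,
and they do not say at what energy the limit is reached.

\section{Conclusions}

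Conformal symmetry determines the expansion basis for nuclear distribution
amplitudes, but the ordering of the terms is a dynamical question. I have
shown that the lowest conformal wave is the leading one for the transversely
polarized deuteron. This turns the value $2/3$ of Ref.~\cite{KM} from an
upper bound into the exact one-loop result and fixes the asymptotic color
structure.

For every nucleus with $A\ge3$, operators built from separated color-singlet
clusters lie below the lowest wave, so the usual asymptotic form does not
follow from QCD evolution. The exact value of $\gamma_*$ for these nuclei,
and for the longitudinally polarized deuteron, is not determined here. In
each case it is now bounded from both sides.

\end{document}
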